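# The generalized information criterion for geostatistical regression without conditions on the covariance estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Huang and Ing (2014) proved that the generalized information criterion (GIC) is selection consistent and asymptotically loss efficient in geostatistical regression. They assume that the maximum likelihood estimate of the covariance parameters behaves well in every candidate model, and they verify this for exponential covariances on one- and two-dimensional lattices with a fixed number of regressors. We replace these assumptions by a deterministic analyticity condition, which the Matérn family of any given smoothness satisfies in every dimension and for every set of sites. We obtain finite-sample bounds on the probability of a wrong selection, with the sharp penalty threshold $2\log p$, where the number $p$ of regressors may exceed the sample size. We also prove loss efficiency relative to an oracle that chooses both the regressors and the covariance parameters. Misspecified covariance models are covered. For regular designs we treat the Matérn model with variance, range, smoothness and nugget all unknown.

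## 1. Introduction

Soil surveys, monitoring networks and satellites record a response at many sites, usually with a long list of possible explanatory variables. A common analysis fits a linear trend with Gaussian spatial errors. The covariance parameters are estimated by maximum likelihood (ML) for each candidate set of variables, and the candidates are compared by AIC, BIC or the GIC of Nishii (1984); see Hoeting et al. (2006).

This practice is hardest to justify when the sites become dense, either in a fixed domain or in a slowly growing one (mixed domain asymptotics). Covariance parameters are then estimated at different rates, and some cannot be estimated consistently [Stein (1999), Zhang (2004)]. Recent progress on their estimation includes Tang, Zhang and Banerjee (2021), Simas and Wallin (2026), Qaqish et al. (2026) and Castruccio (2026). Estimation of a regression coefficient in a fixed domain is studied by Bolin and Wallin (2024) and Datta and Stein (2025).

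For independent errors, loss efficiency is treated by Li (1987) and Shao (1997). Penalties of order $\log p$ are treated by Foster and George (1994), Chen and Chen (2008) and Kim, Kwon and Choi (2012). For dependent errors, Chu, Zhu and Wang (2011) study penalized likelihood in an increasing domain, and Caron, Dedecker and Michel (2020) give oracle inequalities for penalized ordinary least squares.

The closest work is Chang, Huang and Ing (2014), henceforth CHI. Their Theorems 3.1, 3.2, 4.1 and 4.2 rest on five conditions, (C1)–(C5). Condition (C2) says that in every candidate model the ML estimate can be replaced by a constant with little effect on the likelihood and the loss. Checking it requires a separate likelihood expansion for each covariance model, design and type of regressor. CHI therefore leave open the Matérn model, and even the isotropic exponential model in the plane.

We control the likelihood uniformly over the parameter space, so that no limit theory for the ML estimate is needed. The results are as follows.

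1. Under (C1) and an analyticity condition, GIC is loss efficient in a stronger sense than that of CHI, with no counterpart of (C2) or (C5) (Theorems 3.1 and 4.1).
2. Under the same two conditions and a lower bound on the signal, the probability of a wrong selection is exponentially small in the penalty. The required multiple of $\log p$ is sharp (Theorems 3.2 and 4.2).
3. Both conditions hold for Matérn models of given smoothness, for arbitrary sites in any dimension (Proposition 5.1). In a fixed domain we determine exactly when consistent selection is possible, which answers a question of CHI about bounded variation (Theorem 5.1).
4. For regular mixed domain designs, AIC is efficient and GIC is consistent even when the smoothness is estimated, so that (C1) is unavailable. The candidate dimensions may grow polynomially (Theorem 5.2).

The main tool is a bound of order $\log\log n$ on the effect of fitting the covariance parameters. It needs no identifiability and no lower bound on the Fisher information.

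Section 2 gives the setting and the uniform bounds. Sections 3 and 4 treat correct and incorrect covariance models, Section 5 contains the examples, and Section 6 discusses the scope of the results.

## 2. Models and criteria

### 2.1. Geostatistical regression models

We observe $Z=(Z(s_1),\dots,Z(s_n))'\sim N(\mu_0,\Sigma_0)$, with $\Sigma_0$ positive definite, together with regressors $x_1,\dots,x_p\in\mathbb R^n$. Random regressors are handled by conditioning.

For $\alpha\subseteq\{1,\dots,p\}$, let $V_\alpha$ be the span of $\mathbf 1$ and $\{x_j:j\in\alpha\}$. Model $\alpha$ has mean in $V_\alpha$ and positive definite covariance $\Sigma(\theta)$, $\theta\in\Theta$. The set of candidates is $\mathcal A$. We assume $\dim V_\alpha=r_\alpha:=|\alpha|+1$ for $\alpha\in\mathcal A$, and put $\bar r=\max_{\mathcal A}r_\alpha$. A model is correct if $\mu_0\in V_\alpha$. When a correct candidate exists, $\alpha^0$ denotes a smallest one and $s=|\alpha^0|$. All these objects may depend on $n$.

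Write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and let
$$W_\theta=\Sigma_0^{1/2}\Sigma^{-1}(\theta)\Sigma_0^{1/2}.$$
Throughout Sections 2–4 we assume the following, with $K\ge1$, $a$ and $k$ independent of $n$.

**(A1)** $\|W_\theta\|\le K$ for all $\theta\in\Theta$.

**(A2)** $\Theta$ is a compact subset of $[-a,a]^k$. For each $\theta\in\Theta$ there is a holomorphic matrix function on $\{z\in\mathbb C^k:|z-\theta|_\infty<1/a\}$ that agrees with $\Sigma(\cdot)$ on $\Theta$ and satisfies $\|\Sigma^{-1/2}(\theta)\Sigma(z)\Sigma^{-1/2}(\theta)\|\le a$.

Condition (A1) is (C1) of CHI. Condition (A2) involves only the working covariance family. The positive constants $C,c$ depend only on $(K,a,k)$ and on any subscript shown, and may change from line to line. We put $h=\log\log(n+16)$.

### 2.2. Generalized information criterion

Let $\langle\xi,\zeta\rangle_\theta=\xi'\Sigma^{-1}(\theta)\zeta$, with norm $\|\cdot\|_\theta$, and let $M_V=M_V(\theta)$ be the corresponding orthogonal projection on a subspace $V$. Let $\hat\theta(\alpha)$ maximize the profile log-likelihood $\ell(\alpha;\theta)$. For a penalty $\tau=\tau_n\ge0$, GIC selects a minimizer $\hat\alpha$ over $\mathcal A$ of
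$$\Gamma(\alpha)=-2\ell(\alpha;\hat\theta(\alpha))+\tau|\alpha|.$$
AIC has $\tau=2$ and BIC has $\tau=\log n$.

The loss $L(\alpha;\theta)$ is the Kullback–Leibler divergence from $N(\mu_0,\Sigma_0)$ to $N(M_{V_\alpha}Z,\Sigma(\theta))$. Put $R(\alpha;\theta)=\mathrm EL(\alpha;\theta)$ and $R_*(\alpha)=\inf_\theta R(\alpha;\theta)$. As in CHI, $\hat\alpha$ is *consistent* if $P(\hat\alpha=\alpha^0)\to1$, and *loss efficient* if $L(\hat\alpha;\hat\theta(\hat\alpha))/\min_\alpha L(\alpha;\hat\theta(\alpha))\to1$ in probability. We call it *strongly loss efficient* if
$$\frac{L(\hat\alpha;\hat\theta(\hat\alpha))}{\min_{\alpha\in\mathcal A}\inf_{\theta\in\Theta}L(\alpha;\theta)}\xrightarrow{P}1 .$$
This implies loss efficiency.

Let $e=Z-\mu_0$ and $y=\Sigma_0^{-1/2}e\sim N(0,I)$. With $w_i$ the eigenvalues of $W_\theta$, define
$$L_0(\theta)=\tfrac12\sum_i(w_i-1-\log w_i),\qquad Q(\theta)=y'(W_\theta-I)y-\operatorname{tr}(W_\theta-I).$$
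Define also the following functions of $(V;\theta)$:
$$B=\|(I-M_V)\mu_0\|_\theta^2,\qquad N=\langle(I-M_V)\mu_0,e\rangle_\theta,\qquad F=\|M_Ve\|_\theta^2,\qquad T=\mathrm EF,$$
$$G=-\log\det W_\theta+\|(I-M_V)Z\|_\theta^2-|y|^2.$$
We write $\alpha$ for $V_\alpha$ in arguments and subscripts. Then
$$2L=2L_0+B+F,\qquad 2R=2L_0+B+T,\qquad G=2L_0+Q+B+2N-F.\tag{2.1}$$
Up to a term free of $\alpha$, $\Gamma(\alpha)$ equals $\min_\theta G(\alpha;\theta)+\tau r_\alpha$. These quantities and (A1)–(A2) are invariant under invertible linear transformations of the data. In the proofs of Sections 2–4 we therefore take $\Sigma_0=I$.

We use two elementary facts. First, for symmetric $A$ with $\|A\|\le1/4$, diagonalization gives
$$\log\mathrm E\exp(y'Ay-\operatorname{tr}A)\le2\|A\|_F^2.\tag{2.2}$$
Second,
$$\|W_\theta-I\|_F^2\le4KL_0(\theta),\qquad r_\alpha\le3R(\alpha;\theta).\tag{2.3}$$
The first inequality follows from $(w-1)^2\le2K(w-1-\log w)$ on $(0,K]$. For the second, $T=\operatorname{tr}(W_\theta\Pi)$ for an orthogonal projection $\Pi$ of rank $r_\alpha$. Hence $T$ is at least the sum of the $r_\alpha$ smallest $w_i$, and $2w-1-\log w\ge\log2$ for all $w>0$.

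### 2.3. Uniform bounds over the covariance parameters

**Lemma 2.1.** *Let $U\subseteq V$ be subspaces with $\dim V-\dim U\le r$, where $r\ge1$, and let $t\ge0$. With probability at least $1-e^{-t}$:*

*(a) the function $F(V;\cdot)-F(U;\cdot)$ is bounded by $C(r+t)$ on $\Theta$ and has Lipschitz constant at most $C(r+t)$;*

*(b) $N(V;\theta)^2\le C(1+t)B(V;\theta)$ for all $\theta\in\Theta$.*

*Proof.* Fix $\theta\in\Theta$, and put $W_z=\Sigma^{-1}(z)$ and $H=W_\theta^{-1/2}W_zW_\theta^{-1/2}$. By (A2) and Cauchy's estimate, there is $\rho=\rho(a,k)>0$ such that $H$ is holomorphic and $\|H-I\|\le1/2$ for $|z-\theta|_\infty\le2\rho$. Let the columns of $O$ be an orthonormal basis of $W_\theta^{1/2}V$. The formula
$$W_zM_V(z)=W_\theta^{1/2}HO(O'HO)^{-1}O'HW_\theta^{1/2}\tag{2.4}$$
extends $M_V$ holomorphically and shows that $\|W_zM_V(z)\|\le5K$. The same holds for $U$.

Since $M_UM_V=M_VM_U=M_U$, the matrix $E(z)=W_z(M_V(z)-M_U(z))$ has rank at most $r$. The real and imaginary parts of its rows and columns span a space of dimension at most $4r$. Thus $g(z)=y'E(z)y$ is bounded in modulus by $10K$ times a chi-square variable with at most $4r$ degrees of freedom, and $\mathrm Ee^{c|g(z)|}\le e^r$.

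Let $\bar g$ be the average of $|g|$ over the torus $\{|z_i-\theta_i|=2\rho,\ i\le k\}$. Cauchy's formula gives $|g|+|\nabla g|\le C\bar g$ for $|z-\theta|_\infty\le\rho$, and Jensen's inequality gives $\mathrm Ee^{c\bar g}\le e^r$. Cover $\Theta$ by at most $C$ cubes of radius $\rho/2$ centered in $\Theta$, and apply Markov's inequality to each. This proves the uniform bound in (a), and the Lipschitz bound for pairs at distance at most $\rho/2$. For other pairs, the Lipschitz bound follows from the uniform bound.

For (b), write $N(V;z)=y'b(z)$ with $b(z)=W_z(I-M_V(z))(I-M_V(\theta))\mu_0$. By (2.4), $|b(z)|^2\le36KB(V;\theta)$. If $B(V;\theta)=0$ there is nothing to prove. Otherwise repeat the argument with $g(z)=N(V;z)^2/B(V;\theta)$. On the cube $W_{\theta'}\ge W_\theta/2$, so $B(V;\theta')\ge B(V;\theta)/2$, and (b) follows. ∎

This argument does not apply to $Q$, whose matrix can have rank $n$. We instead approximate $W_\theta$ by a polynomial and count cells, an idea that goes back to Yomdin (1987). We use the theorem of Warren (1968) in the form given by Goldberg and Jerrum (1995): $M\ge k$ real polynomials of degree at most $m$ in $k$ variables realize at most $(8emM/k)^k$ sign patterns in $\{-,0,+\}^M$.

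**Lemma 2.2.** *For each $\eta\in(0,1)$ there is a finite nonrandom partition $\{\Theta_j\}$ of $\Theta$, with points $\theta_j\in\Theta_j$, such that:*

*(a) $|\theta-\theta_j|_\infty\le\eta$ and $L_0(\theta)\ge L_0(\theta_j)-1$ for $\theta\in\Theta_j$;*

*(b) $\sum_j\exp\{-\eta L_0(\theta_j)\}\le\exp(C_\eta h)$;*

*(c) for $t\ge0$, with probability at least $1-e^{-t}$, $|Q(\theta)-Q(\theta_j)|\le\eta t+C_\eta$ for all $j$ and $\theta\in\Theta_j$.*

*Moreover, with probability at least $1-e^{-t}$,*
$$|Q(\theta)|\le\eta L_0(\theta)+C_\eta(h+t)\quad\text{for all }\theta\in\Theta.\tag{2.5}$$

*Proof.* Split $\Theta$ into at most $C_\eta$ pieces, each contained in a cube of radius $\min(\eta/2,\rho)$ centered in $\Theta$. Fix one piece, and let $\eta'=c_0\eta$ with a small absolute constant $c_0$.

The Taylor coefficient of $W_z$ with multi-index $i$ has norm at most $2K(2\rho)^{-|i|}$. Truncating the series and taking real symmetric parts gives a matrix polynomial $P(\theta)$ of degree $m\le C_\eta\log(n+16)$ with $\|W_\theta-P(\theta)\|\le\eta'/n$ on the piece. Write
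$$P(\theta)=\sum_{l=1}^q\pi_l(\theta)E_l,\qquad q\le(m+1)^k,$$
where the symmetric matrices $E_l$ are orthonormal in the Frobenius inner product and the $\pi_l$ are polynomials of degree at most $m$. Partition the piece according to the integers $\lfloor q\pi_l(\theta)/\eta'\rfloor$, $l\le q$. In each class choose $\theta_j$ to minimize $L_0$ to within $1$. This gives (a).

Within a class, $|Q(\theta)-Q(\theta_j)|\le\eta'Y$, where
$$Y=q^{-1}\sum_l|y'E_ly-\operatorname{tr}E_l|+2|y|^2/n+2 .$$
By (2.2) and convexity, $\mathrm Ee^{c_0Y}\le C$. Markov's inequality and a union bound over the pieces give (c).

If $L_0(\theta)\le x$ with $x\ge1$, then (2.3) gives $|\pi_l(\theta)-\operatorname{tr}E_l|\le\|P(\theta)-I\|_F\le Cx$. The class of such a $\theta$ is therefore determined by the signs of at most $C_\eta q^2x$ polynomials $q\pi_l/\eta'-i$, with $i$ an integer. By Warren's theorem, at most $(C_\eta mq^2x)^k\le e^{C_\eta h}x^k$ classes meet $\{L_0\le x\}$. Summing over integers $x\ge1$ proves (b).

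Finally, let $\lambda=\eta/(16K)$. By (2.2) and (2.3),
$$P\{|Q(\theta)|>\eta L_0(\theta)+x\}\le2\exp\{-\lambda\eta L_0(\theta)/2-\lambda x\}.$$
Sum this over the points $\theta_j$ of the partition built with $\lambda\eta/2$ in place of $\eta$. Then (a)–(c) give (2.5). ∎

The next lemma is a Wilks-type inequality. The use of fractional moments of likelihood ratios on a net is classical; see Wong and Shen (1995).

**Lemma 2.3.** *Let $\mu_0\in V$, $\dim V\le r$, $\varepsilon\in(0,1]$ and $t\ge0$. With probability at least $1-e^{-t}$,*
$$-\min_\theta G(V;\theta)\le(2+\varepsilon)t+C_\varepsilon(r+h).$$

*Proof.* For $\lambda\in(0,1)$, put $A_1=(1-\lambda)I+\lambda W_\theta$ and $A_2=A_1-\lambda W_\theta M_V$. Gaussian integration gives $\mathrm Ee^{-\lambda G/2}=(\det W_\theta)^{\lambda/2}(\det A_2)^{-1/2}$. Now $A_2\ge(1-\lambda)I$, $A_1\le KI$, and $A_1-A_2$ has rank at most $r$. Hence
$$\mathrm Ee^{-\lambda G(V;\theta)/2}\le\Big(\frac K{1-\lambda}\Big)^{r/2}\prod_i\Big(\frac{w_i^\lambda}{1-\lambda+\lambda w_i}\Big)^{1/2}.\tag{2.6}$$
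Comparing derivatives on each side of $w=1$ shows that, on $(0,K]$,
$$\log(1-\lambda+\lambda w)-\lambda\log w\ge K^{-1}\lambda(1-\lambda)(w-1-\log w).$$
So the product in (2.6) is at most $\exp\{-\lambda(1-\lambda)L_0(\theta)/K\}$.

Take $2/\lambda=2+\varepsilon/2$ and $\eta\le\lambda(1-\lambda)/K$. By Lemma 2.2(b) and Markov's inequality, with probability at least $1-e^{-t}$,
$$-\min_jG(V;\theta_j)\le(2+\varepsilon/2)t+C_{\varepsilon,\eta}(r+h).$$
Here $-G=-2L_0-Q+F$. By Lemmas 2.1(a) and 2.2(a),(c), with probability at least $1-2e^{-t}$, moving from $\theta_j$ to any $\theta\in\Theta_j$ increases $-G$ by at most $C\eta(r+t)+C_\eta$. Choose $\eta$ with $C\eta\le\varepsilon/2$, and replace $t$ by $t+\log3$. ∎

## 3. Variable selection under a correct covariance model

In this section $\Sigma_0=\Sigma(\theta_0)$ for some $\theta_0\in\Theta$. For a class $\mathcal B\subseteq\mathcal A$, consider two deterministic conditions.

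**(E1)** $\min_{\mathcal B}R_*(\alpha)/h\to\infty$, and $\sum_{\mathcal B}\exp\{-\varepsilon R_*(\alpha)\}\to0$ for every $\varepsilon>0$.

**(E2)** $\max_{\mathcal B}\sup_\theta|\tau r_\alpha-2T(\alpha;\theta)|/R(\alpha;\theta)\to0$.

Condition (E1) plays the role of (C3) in CHI, with an exponential sum in place of a polynomial one. Condition (E2) says that the penalty matches the optimism of the fit to within the risk. For $\tau=2$ it is a uniform counterpart of (C4). Since $T\le Kr_\alpha$, it holds whenever $\max_{\mathcal B}(1+\tau)r_\alpha/R_*(\alpha)\to0$.

**Theorem 3.1.** *Assume (A1) and (A2).*

*(i) If (E1) and (E2) hold for $\mathcal B=\mathcal A$, then $\hat\alpha$ is strongly loss efficient.*

*(ii) If they hold for $\mathcal B=\mathcal A\setminus\{\alpha^0\}$ and $(1+\tau)(s+1)=o(\min_{\mathcal B}R_*)$, then $\hat\alpha$ is consistent and loss efficient.*

*Proof.* Fix $\eta\in(0,1)$, $\alpha\in\mathcal B$ and $t\ge1$. We claim that with probability at least $1-C_\eta e^{-t}$,
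$$|N|+|F-T|\le\eta(B+r_\alpha)+C_\eta t\quad\text{for all }\theta.\tag{3.1}$$
Lemma 2.1(b) gives $|N|\le\eta B+C_\eta t$. By Lemma 2.1(a), $F$ has Lipschitz constant at most $C(r_\alpha+t)$. Integrating that tail bound shows that $T$ has Lipschitz constant at most $Cr_\alpha$. It therefore suffices to bound $F-T$ on a net of mesh $c\eta$, which has at most $C_\eta$ points. At each point, (2.2) with $A=\pm\eta W_\theta M_\alpha/(4K^2)$ gives
$$P\{|F-T|>\eta r_\alpha/2+4K^2t/\eta\}\le2e^{-t}.$$
This proves (3.1).

Take $t=\eta R_*(\alpha)/C_\eta$ in (3.1), and $t=h$ in (2.5). By (E1), the total exceptional probability tends to zero. Since $\eta$ is arbitrary, (2.3) yields $|Q|+|N|+|F-T|=o_p(R)$ uniformly on $\mathcal B\times\Theta$. By (2.1),
$$2L-2R=F-T,\qquad G+\tau r_\alpha-2L=Q+2N-2(F-T)+(\tau r_\alpha-2T).$$
Hence (E2) gives, uniformly on $\mathcal B\times\Theta$,
$$G+\tau r_\alpha=2L\{1+o_p(1)\}=2R\{1+o_p(1)\}.\tag{3.2}$$

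(i) The pair $(\hat\alpha,\hat\theta(\hat\alpha))$ minimizes the left side of (3.2), which proves the assertion.

(ii) We have $\min_\theta G(\alpha^0;\theta)\le G(\alpha^0;\theta_0)\le0$. Together with (3.2), this gives consistency. It also gives $2L_0\le|Q|+F$ at $(\alpha^0,\hat\theta(\alpha^0))$. By (2.5) and Lemma 2.1, $L(\alpha^0;\hat\theta(\alpha^0))=O_p(s+h)=o_p(\min_{\mathcal B}R_*)$. By (3.2), $\alpha^0$ thus has the smallest loss with probability tending to one. ∎

We now allow many correct models. Put
$$u_+=|\alpha\setminus\alpha^0|,\qquad u_-=|\alpha^0\setminus\alpha|,\qquad\bar\alpha=\alpha\cup\alpha^0.$$
In analogy with the degree of separation of Shen, Pan and Zhu (2012), define the signal per omitted variable by
$$\Delta(x)=\min\Big\{\inf_\theta B(\alpha;\theta)/u_-:\ \alpha\in\mathcal A,\ u_-\ge1,\ |\alpha|\le x\Big\},$$
with $\min\varnothing=\infty$. The next lemma does not require a correct covariance model.

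**Lemma 3.1.** *Let $\varepsilon\in(0,1]$, $\tau\ge\max(1,\log p)$ and $\Delta(4s/\varepsilon)\ge C_\varepsilon\tau$, with $C_\varepsilon$ large enough. With probability at least $1-4e^{-\tau}$, $\Gamma(\alpha)>\Gamma(\alpha^0)$ for all candidates $\alpha\ne\alpha^0$ with $u_+\le4u_-/\varepsilon$.*

*Proof.* Evaluating the likelihood of $\alpha^0$ at $\hat\theta(\alpha)$ shows that
$$\Gamma(\alpha)-\Gamma(\alpha^0)\ge\inf_\theta\{G(\alpha;\theta)-G(\alpha^0;\theta)\}+\tau(u_+-u_-).\tag{3.3}$$
At a common $\theta$, the determinants cancel and
$$\begin{aligned}G(\alpha)-G(\alpha^0)&=\|(M_{\bar\alpha}-M_\alpha)Z\|_\theta^2-\{F(\bar\alpha)-F(\alpha^0)\}\\&\ge\tfrac12B(\alpha)-\{F(\bar\alpha)-F(\alpha)\}-\{F(\bar\alpha)-F(\alpha^0)\}.\end{aligned}\tag{3.4}$$
At most $p^j$ models have $u_++u_-=j$. Apply Lemma 2.1(a) with $t=j(\log p+\tau)$. With probability at least $1-4e^{-\tau}$, both terms in braces are at most $Cj\tau$ for all $\alpha$ and $\theta$.

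The models in the statement have $u_-\ge1$, $j\le5u_-/\varepsilon$ and $|\alpha|\le4s/\varepsilon$. For them, the right side of (3.3) is at least $u_-\{\Delta(4s/\varepsilon)/2-C\tau/\varepsilon\}>0$. ∎

**Theorem 3.2.** *Assume (A1) and (A2), suppose that a correct candidate exists, and let $\varepsilon\in(0,1]$.*

*(i) There is a constant $C_\varepsilon$ such that, for every $n$, the conditions*
$$\tau\ge2(1+\varepsilon)\log p,\qquad\tau\ge C_\varepsilon(s+h),\qquad\Delta(4s/\varepsilon)\ge C_\varepsilon\tau$$
*imply $P(\hat\alpha\ne\alpha^0)\le6e^{-\varepsilon\tau/32}$.*

*(ii) Suppose that $s+h=o(\log p)$, that $\mathcal A$ contains every $\alpha^0\cup\{j\}$, and that*
$$\max_{i,j\notin\alpha^0,\ i\ne j}\frac{|\langle x_i,x_j\rangle_{\theta_0}|}{\|x_i\|_{\theta_0}\|x_j\|_{\theta_0}}\to0.$$
*If $\tau\le2(1-\varepsilon)\log p$, then $P(\hat\alpha=\alpha^0)\to0$.*

*Proof.* (i) For each superset $\bar\alpha$ of $\alpha^0$ with $u\ge1$ additional variables, apply Lemma 2.3 with $\varepsilon/8$ in place of $\varepsilon$ and $t=u(\log p+\varepsilon\tau/32)$. The exceptional probabilities sum to at most $2e^{-\varepsilon\tau/32}$.

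The first condition gives $(2+\varepsilon/8)t\le(1-3\varepsilon/8)\tau u$. The second makes the remainder in Lemma 2.3 at most $\varepsilon\tau u/8$. Since $G(\alpha;\theta)\ge G(\bar\alpha;\theta)$ and $G(\alpha^0;\theta_0)\le0$,
$$\Gamma(\alpha)-\Gamma(\alpha^0)\ge\tau(\varepsilon u_+/4-u_-)\quad\text{whenever }u_+\ge1.\tag{3.5}$$
This excludes the models with $u_+>4u_-/\varepsilon$. Lemma 3.1 excludes all other models except $\alpha^0$.

(ii) By Lemma 2.3, $\min_\theta G(\alpha^0;\theta)\ge-O_p(s+h)$. On the other hand, $G(\alpha^0\cup\{j\};\theta_0)\le-g_j^2$, where $g_j=x_j'y/|x_j|$. These $p-s$ variables are standard normal, and their correlations tend to zero uniformly. Slepian's comparison with equicorrelated variables gives $\max_jg_j^2\ge\{2-o_p(1)\}\log p$. Hence some $\alpha^0\cup\{j\}$ beats $\alpha^0$ with probability tending to one. ∎

**Remark 3.1.** Let $p\asymp n^b$ and $s=o(\log n)$. Under the signal condition, BIC is consistent if $b<1/2$. For the regressors in (ii), it fails if $b>1/2$. This is the boundary familiar for independent data from Chen and Chen (2008). It persists even when $\theta$ cannot be estimated consistently.

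**Remark 3.2.** For bounded $s$, the summability condition in Theorem 3.2(ii) of CHI allows only boundedly many candidates of the form $\alpha^0\cup\{j\}$. For $s\to\infty$, that theorem needs an additional lower bound on $\tau$. Indeed, take a known covariance, $p=2s$ orthogonal regressors, and the candidates $\alpha^0$ and $\alpha^0\cup\{j\}$. Then GIC overfits with probability tending to one whenever $\tau=o(\log s)$.

## 4. Variable selection under an incorrect covariance model

We now drop the assumption that $\Sigma_0$ belongs to the working family. The results of this section also apply when it does.

**Theorem 4.1.** *Under (A1) and (A2), Theorem 3.1(i) holds for arbitrary $\Sigma_0$. In particular, if*
$$h+(1+\tau+\log p)\bar r=o\big(\inf_\theta L_0(\theta)\big),$$
*then $\hat\alpha$ is strongly loss efficient, whatever the mean and the regressors.*

*Proof.* Neither Section 2 nor the proof of (3.2) uses $\theta_0$. The displayed condition implies (E1) and (E2), because $R_*\ge\inf_\theta L_0$ and $|\mathcal A|\le(p+1)^{\bar r}$. ∎

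**Theorem 4.2.** *Assume (A1) and (A2), and suppose that a correct candidate exists. Let $K_*\in[1,K]$ and $m\ge0$ be such that every $W_\theta$ has at most $m$ eigenvalues above $K_*$. For $\varepsilon\in(0,1]$ there are constants $C_\varepsilon,c_\varepsilon$ such that, for every $n$, the conditions*
$$\tau\ge2(1+\varepsilon)K_*\log p,\qquad\tau\ge C_\varepsilon(m+1),\qquad\Delta(4s/\varepsilon)\ge C_\varepsilon\tau$$
*imply $P(\hat\alpha\ne\alpha^0)\le C_\varepsilon e^{-c_\varepsilon\tau}$.*

*Proof.* Let $\eta\in(0,1)$ and suppose that $\eta\tau\ge m+1$. Take an $\eta$-net $\{\theta_j\}\subseteq\Theta$ with at most $C_\eta$ points. Let $P_j$ project on the eigenvectors of $W_{\theta_j}$ with eigenvalues above $K_*$. The chi-square tail bound gives $|P_jy|^2\le2m+3\eta\tau\le5\eta\tau$ for all $j$, except with probability at most $C_\eta e^{-\eta\tau}$.

Let $\bar\alpha\supset\alpha^0$ have $u\ge1$ additional variables, and put $t=u(\log p+\eta\tau)$. We have
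$$F(\bar\alpha;\theta_j)-F(\alpha^0;\theta_j)=|\Pi W_{\theta_j}^{1/2}y|^2$$
for an orthogonal projection $\Pi$ of rank at most $u$. The matrix $\Pi W_{\theta_j}^{1/2}(I-P_j)$ has rank at most $u$ and norm at most $K_*^{1/2}$. By Gaussian concentration, except with further probability $e^{-t}$,
$$|\Pi W_{\theta_j}^{1/2}y|\le\sqrt{K_*u}+\sqrt{2K_*t}+\sqrt{5K\eta\tau}.$$
Lemma 2.1(a) extends the bound from the net to $\Theta$. Hence, except with probability at most $C_\eta e^{-\eta\tau}$, all such $\bar\alpha$ satisfy
$$\sup_\theta\{F(\bar\alpha;\theta)-F(\alpha^0;\theta)\}\le\big[\{(1+\varepsilon)^{-1/2}+C\sqrt\eta\}^2+C\eta\big]\tau u.$$
Choose $\eta$ so that the bracket is at most $1-\varepsilon/4$. Then (3.3) and the first line of (3.4) give (3.5). Lemma 3.1 completes the proof. ∎

One may always take $K_*=K$ and $m=0$. This gives the following result in the setting of all the examples of CHI.

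**Corollary 4.1.** *Under (A1) and (A2), suppose that $p$ is bounded and a correct candidate exists. If $\tau\to\infty$ and $\tau=o(\Delta(p))$, then $\hat\alpha$ is consistent.*

**Remark 4.1.** The factor $2K_*$ cannot be lowered, even for a correct covariance model. Let $K>1$, $\Sigma_0=I$ and $\Sigma(\theta)=\theta I$ with $\theta\in[1/K,1]$. Take $p=n-1$ regressors orthogonal to each other and to $\mathbf 1$, all subsets as candidates, and $s=\lfloor n-n/(2K)\rfloor$. With probability tending to one, $\hat\theta(\alpha^0)=1/K$. Adding $x_j$ then lowers $-2\ell$ by at least $Kg_j^2$, with $g_j$ independent standard normal. So GIC overfits if $\tau\le2(1-\varepsilon)K\log p$. This also shows that Theorem 3.2(i) needs some restriction on $s$.

## 5. Examples

Let $\Sigma(\theta)=v^2I+C_\theta$, where $C_\theta$ is the covariance matrix of a stationary field on $\mathbb R^d$ with spectral density $f_\theta$. Thus
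$$\xi'C_\theta\xi=\int|\hat\xi(\omega)|^2f_\theta(\omega)\,d\omega,\qquad\hat\xi(\omega)=\sum_j\xi_je^{i\omega's_j}.\tag{5.1}$$
In this section we work in the original coordinates. Constants may depend on $d$, on the fixed compact set $\Theta$, and on the constants in any design condition.

### 5.1. Matérn models with arbitrary sites

For a given $\nu>0$, consider the anisotropic Matérn model
$$f_\theta(\omega)=\phi\,(1+\omega'\Lambda\omega)^{-\nu-d/2}.\tag{5.2}$$
The parameters $\phi$ and $v^2$ range over compact subsets of $(0,\infty)$, and $\Lambda$ over a compact set of positive definite matrices. If the sites are distinct, one may instead fix $v^2=0$.

**Proposition 5.1.** *Model (5.2) satisfies (A2), and $\Sigma(\theta)\le C\Sigma(\theta')$ for all $\theta,\theta'\in\Theta$, with constants independent of $n$ and of the sites. Condition (A1) holds if, for some $\theta$, the true spectral density is at most $Cf_\theta$ and the true nugget is at most $Cv^2$. The same statements hold for finite sums and tensor products of densities (5.2).*

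*Proof.* For complex $\tilde\Lambda$ in a small polydisc of fixed radius about $\Lambda$, we have $|\omega'(\tilde\Lambda-\Lambda)\omega|\le\omega'\Lambda\omega/2$. So $f_z(\omega)$ is holomorphic in $z$ near $\theta$, and $|f_z|\le Cf_\theta$. Also $f_\theta\le Cf_{\theta'}$. These properties are preserved by sums and tensor products. For complex vectors $\xi,\zeta$, the Cauchy–Schwarz inequality gives
$$|\xi^*C_z\zeta|\le C(\xi^*C_\theta\xi)^{1/2}(\zeta^*C_\theta\zeta)^{1/2}.$$
The nugget term satisfies the analogous bound, and (A2) follows. The other assertions follow from (5.1). ∎

Sections 3 and 4 therefore apply to every sampling design, in fixed, mixed or increasing domains. The two exponential models of CHI and the isotropic exponential model in the plane are special cases. The true field may be smoother than the working model. In $\Delta$, the infimum over $\theta$ may be replaced, up to a constant, by the value at any one $\theta$.

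We next determine when the signal diverges in a fixed domain. Let $D=[0,1]^d$, and let $\mathcal H$ consist of the restrictions to $D$ of functions in the Sobolev space $H^{\nu+d/2}(\mathbb R^d)$. This is the Cameron–Martin space of (5.2). Its role in distinguishing Gaussian means is classical; see Stein (1999) and, for spatial regression, Bolin and Wallin (2024).

**Theorem 5.1.** *Let model (5.2) be correct, and let the sites lie in $D$ with $\sup_{s\in D}\min_i|s-s_i|\to0$. Let $p$ be fixed and let $\mathcal A$ contain all subsets. Suppose that $1,x_1,\dots,x_p$ are fixed, linearly independent, continuous functions on $D$, and that $\mu_0$ is a fixed function in their span.*

*(i) If $\mu_0\notin\operatorname{span}\{1,x_j:j\in\alpha\}+\mathcal H$ for every incorrect $\alpha$, then $\Delta(p)\to\infty$. GIC is then consistent whenever $\tau\to\infty$ and $\tau=o(\Delta(p))$.*

*(ii) Otherwise there is a mean $\mu_1$ in an incorrect model such that no selection procedure is consistent under both $\mu_0$ and $\mu_1$.*

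*Proof.* Give $\mathcal H$ the reproducing kernel norm at $\theta_0$. The standard kernel ridge regression identity is
$$\|\xi\|_{\theta_0}^2=\min_{g\in\mathcal H}\Big\{\|g\|_{\mathcal H}^2+v_0^{-2}\sum_i(\xi_i-g(s_i))^2\Big\},\tag{5.3}$$
where $g$ must interpolate $\xi$ if $v_0=0$.

(i) Suppose that $B(\alpha;\theta_0)$ is bounded along a subsequence. By (5.3), there are $m_n\in\operatorname{span}\{1,x_j:j\in\alpha\}$ and a bounded sequence $g_n$ in $\mathcal H$ such that $\sum_i(\mu_0-m_n-g_n)^2(s_i)$ is bounded. Along a further subsequence, $g_n$ converges uniformly to some $g\in\mathcal H$.

The number of sites in each nonempty open subset of $D$ tends to infinity. Hence a uniformly convergent sequence of continuous functions with bounded sums of squares over the sites has limit zero. If $\|m_n\|_\infty$ were unbounded, we could apply this to a subsequence of $(\mu_0-m_n-g_n)/\|m_n\|_\infty$, whose limit has norm one, and obtain a contradiction. So $m_n\to m$ along a subsequence, and $\mu_0=m+g$. This is excluded for incorrect $\alpha$. Thus $\Delta(p)\to\infty$, and Corollary 4.1 applies.

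(ii) Choose $\mu_1$ in an incorrect model with $\mu_0-\mu_1\in\mathcal H$. By (5.3), the likelihood ratio of the two laws has bounded second moment $\exp(\|\mu_0-\mu_1\|_{\theta_0}^2)$. A procedure that selects $\alpha^0$ with probability tending to one under $\mu_0$ therefore does so under $\mu_1$. But $\alpha^0$ is not the smallest correct model for $\mu_1$. ∎

**Remark 5.1.** CHI ask whether bounded variation of a regressor governs consistency for the exponential model on $[0,1]$. There $\mathcal H=H^1[0,1]$. Their test function $s^2\sin(\pi/s)$ belongs to $\mathcal H$ and $s\sin(\pi/s)$ does not, in agreement with their simulation. However, $s^{1/4}$ has bounded variation and lies outside $\mathcal H$, so it can be selected consistently. The dividing line is membership of $H^1$.

### 5.2. The Matérn model with unknown smoothness

Now let
$$f_\theta(\omega)=\phi\,(\kappa^2+|\omega|^2)^{-\nu-d/2},\qquad\theta=(v^2,\phi,\kappa,\nu).$$
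Here $\Theta$ is a compact box in $(0,\infty)^4$ with $\nu\in[\nu_-,\nu_+]$, and $\Sigma_0=\Sigma(\theta_0)$ for a fixed $\theta_0\in\Theta$. We assume neither (A1) nor (A2). The sites lie in $D=[0,n^{\delta/d}]^d$, with $\delta\in[0,1)$, and satisfy the following condition.

**(D)** For each $\gamma\in[0,(1-\delta)/d)$ and all large $n$, every axis-parallel cube of side $n^{-\gamma}$ in $D$ contains between $c_\gamma n^{1-\delta-\gamma d}$ and $C_\gamma n^{1-\delta-\gamma d}$ sites.

Lattices satisfy (D). By Chernoff's bound, so do independent uniform sites, almost surely. Put $\delta'=\delta$ if $\delta>0$. If $\delta=0$, fix any $\delta'\in(0,d/(2\nu_++d))$. Let $\Delta_0$ be $\Delta$ with $B(\alpha;\theta_0)$ in place of $\inf_\theta B(\alpha;\theta)$. Note that $2R(\alpha;\theta_0)=B(\alpha;\theta_0)+r_\alpha$.

**Theorem 5.2.** *Assume (D) and*
$$\bar r\log(np)+\min_{\alpha\in\mathcal A}\{B(\alpha;\theta_0)+\tau r_\alpha\}=o(n^{\delta'}).\tag{5.4}$$

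*(i) If (E1) holds on $\mathcal A$ with $R(\alpha;\theta_0)$ in place of $R_*(\alpha)$, then AIC is strongly loss efficient.*

*(ii) Suppose that a correct candidate exists and $\tau\to\infty$. If, for some $\varepsilon\in(0,1]$, $\tau\ge2(1+\varepsilon)\log p$ and $\tau=o(\Delta_0(8s/\varepsilon))$, then GIC is consistent.*

*(iii) Theorem 3.2(ii) remains valid.*

For nested candidates, the condition in (i) reduces to $\min_\alpha R(\alpha;\theta_0)/\log\log n\to\infty$.

The proof restricts $\theta$ by means of
$$\Psi(\theta)=\sum_i\log\frac{1+w_i}{2\sqrt{w_i}},$$
which satisfies $0\le\Psi\le L_0$.

**Lemma 5.1.** *Assume (D), let $0\le t_n=o(n^{\delta'})$, and put $\Theta_n=\{\theta\in\Theta:\Psi(\theta)\le t_n\}$.*

*(a) For large $n$, $c\Sigma_0\le\Sigma(\theta)\le C\Sigma_0$ on $\Theta_n$. Moreover, (A2) holds on $\Theta_n$ when the coordinate $\nu$ is replaced by $(\nu-\nu_0)\log n$.*

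*(b) For each $\varepsilon>0$ there is $m$ such that, for large $n$, every $W_\theta$ with $\theta\in\Theta_n$ has at most $m$ eigenvalues outside $[1-\varepsilon,1+\varepsilon]$.*

*Proof. Step 1: test vectors.* By Fourier inversion, (5.1) and the Cauchy–Schwarz inequality, smooth compactly supported functions $g$ satisfy
$$\Big|\sum_j\xi_jg(s_j)\Big|^2\le C\,\xi'C_\theta\xi\;\|g\|_{H^{\nu+d/2}}^2.\tag{5.5}$$
Fix $\gamma\in(0,(1-\delta)/d)$, and put $b=n^{-\gamma}$, $J=n^\delta b^{-d}$ and $\lambda_\nu=nb^{2\nu}/J$. Choose $J_1\asymp J$ cubes of side $b$ in $D$ whose concentric doubles are disjoint. Let $\mathcal E$ be the $J_1$-dimensional space of vectors that equal a constant $a_i$ on the sites of the $i$th cube and vanish elsewhere.

For $\xi\in\mathcal E$, take $g=\sum a_i\psi_i$. Here the $\psi_i$ are rescaled translates of one smooth bump, equal to one on the $i$th cube and supported in its double. Then $\sum_j\xi_jg(s_j)=|\xi|^2\ge c(n/J)\sum a_i^2$. Also $\|g\|_{H^q}^2\le Cb^{d-2q}\sum a_i^2$ for bounded $q\ge0$: this follows from disjointness of the supports for integer $q$, and from Hölder's inequality in between. So (5.5) gives
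$$\xi'C_\theta\xi\ge c\lambda_\nu|\xi|^2\qquad(\xi\in\mathcal E,\ \theta\in\Theta).\tag{5.6}$$

For an upper bound, fix an integer $l>\nu_+$. Let $P$ project on the orthogonal complement of the sampled piecewise polynomials of degree below $l$ on a grid of side $Ab$. Choose the constant $A$ so that, for large $n$, the range of $P$ has codimension at most $J_1/4$. For $e_\omega=(e^{i\omega's_j})_j$, Taylor's theorem gives $|Pe_\omega|^2\le Cn\min\{1,(b|\omega|)^{2l}\}$. Therefore
$$\operatorname{tr}(PC_\theta P)=\int|Pe_\omega|^2f_\theta(\omega)\,d\omega\le Cnb^{2\nu}=CJ\lambda_\nu.\tag{5.7}$$
Let $C_\theta^{\rm out}$ be the part of $C_\theta$ due to frequencies outside the band $1/\log n\le b|\omega|\le\log n$. The same integral gives $\operatorname{tr}(PC_\theta^{\rm out}P)=o(J\lambda_\nu)$, uniformly in $\theta$.

A positive semidefinite matrix with trace $x$ has at most $J_1/16$ eigenvalues above $16x/J_1$. Apply this to $PC_\theta P$ and $PC_\theta^{\rm out}P$, and to the same two matrices at $\theta_0$. We obtain a subspace $\mathcal E_\theta\subseteq\mathcal E\cap\operatorname{range}P$, of dimension at least $J_1/2$, on which
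$$\xi'C_\theta\xi\asymp\lambda_\nu|\xi|^2,\qquad\xi'C_\theta^{\rm out}\xi=o(\lambda_\nu)|\xi|^2,\tag{5.8}$$
and on which the same relations hold at $\theta_0$.

*Step 2: the parameters in $\Theta_n$.* Consider any sequence $\theta=\theta_n\in\Theta_n$, and put $\varrho(\xi)=\xi'\Sigma(\theta)\xi/\xi'\Sigma_0\xi$. For each $\varepsilon>0$, only $o(n^{\delta'})$ eigenvalues of $W_\theta$ lie outside $[1-\varepsilon,1+\varepsilon]$. Hence any sequence of subspaces of dimension at least $cn^{\delta'}$ contains nonzero vectors with $\varrho(\xi)\to1$.

Choose $0<\gamma<(1-\delta)/(2\nu_++d)$ with $\delta+\gamma d\ge\delta'$; an interval of such $\gamma$ exists. Then $\lambda_\nu\to\infty$ uniformly, so the nugget is negligible on $\mathcal E_\theta$. By (5.8), $\varrho\asymp b^{2(\nu-\nu_0)}$ there, which forces $(\nu-\nu_0)\log n=O(1)$.

It follows that $f_\theta/f_{\theta_0}=(\phi/\phi_0)b^{2(\nu-\nu_0)}\{1+o(1)\}$ on the band. Using (5.8) again, we get $(\phi/\phi_0)n^{-2\gamma(\nu-\nu_0)}\to1$. Two different values of $\gamma$ give
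$$(\nu-\nu_0)\log n\to0,\qquad\phi\to\phi_0.\tag{5.9}$$
The traces in (5.7) are $o(n)$, and $J=o(n)$. So $\varrho=v^2/v_0^2+o(1)$ on a subspace of dimension at least $n/2$, and $v^2\to v_0^2$. As the sequence was arbitrary, these limits are uniform on $\Theta_n$.

*Step 3: proof of (a).* Let $z$ lie in a small polydisc of fixed radius about $\theta\in\Theta_n$, in the new coordinates. Put $\Omega_n=n^{1/\nu_-}$. By (5.9), $f_\theta\asymp f_{\theta_0}$ and $|f_z|\le Cf_\theta$ for $|\omega|\le\Omega_n$. The remaining frequencies contribute a matrix of norm at most $n\int_{|\omega|>\Omega_n}|f_z|=o(1)$, which is dominated by the nugget. The argument of Proposition 5.1 now proves (a).

*Step 4: proof of (b) for $\delta>0$.* Exponential decay of the Matérn covariance and (D) with $\gamma=0$ give $\|\Sigma_0\|_F^2\le Cn^{2-\delta}$. By (a), $\|W_\theta^{-1}-I\|_F^2\le C\Psi(\theta)=o(n^\delta)$. Hence
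$$n^{-1}|\operatorname{tr}\{\Sigma(\theta)-\Sigma_0\}|\le n^{-1}\|\Sigma_0\|_F\|W_\theta^{-1}-I\|_F\to0.$$
Since $n^{-1}\operatorname{tr}\Sigma(\theta)=v^2+\phi\kappa^{-2\nu}\int(1+|\omega|^2)^{-\nu-d/2}d\omega$, Step 2 gives $\kappa\to\kappa_0$. Then $f_\theta/f_{\theta_0}\to1$ uniformly on $|\omega|\le\Omega_n$, and $\|W_\theta-I\|\to0$.

*Step 5: proof of (b) for $\delta=0$.* We remove the low frequencies by a Taylor expansion; Simas and Wallin (2026) use a similar device on grids. By (5.9), there is a constant $\Omega$ such that $|f_\theta/f_{\theta_0}-1|\le\varepsilon$ for $\Omega\le|\omega|\le\Omega_n$ and large $n$.

Suppose that $\xi$ is orthogonal to the sampled polynomials of degree below $q$. Apply (5.5) at $\theta_0$ to the Taylor remainder of order $q$ of $s\mapsto e^{i\omega's}$, multiplied by a fixed smooth cutoff equal to one on $D$. This gives
$$\sup_{|\omega|\le\Omega}|\hat\xi(\omega)|^2\le\varepsilon_q\,\xi'\Sigma_0\xi,$$
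where $\varepsilon_q\to0$ as $q\to\infty$, independently of $n$. For a large fixed $q$ and all large $n$, we thus have $|\varrho-1|\le3\varepsilon$ on a subspace of bounded codimension. Since $\varepsilon$ is arbitrary, the min–max principle proves (b). ∎

*Proof of Theorem 5.2.* Choose $t_n=o(n^{\delta'})$ such that the left side of (5.4) is $o(t_n)$. We first show that $\hat\theta(\hat\alpha)\in\Theta_n$ with probability tending to one.

For $\alpha\in\mathcal A$, let $V=V_\alpha+\operatorname{span}(\mu_0)$, so that $G(\alpha;\theta)\ge G(V;\theta)$. Because of the nugget, $\|W_\theta\|\le Cn$ on $\Theta$. The derivation of (2.6) is valid with $K=Cn$. With $\lambda=1/2$ it gives
$$P\{G(V;\theta)\le t_n\}\le(Cn)^{(\bar r+1)/2}e^{-t_n/4}\qquad(\theta\notin\Theta_n).$$
Sum this over the at most $(p+1)^{\bar r}$ candidates and over an $n^{-4}$-net of $\Theta\setminus\Theta_n$ with at most $Cn^{16}$ points. The sum tends to zero.

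The entries of $\Sigma(\theta)$ are uniformly Lipschitz in $\theta$. Moving to the nearest net point therefore changes its quadratic form by a factor $1+O(n^{-3})$. This changes $G(V;\theta)$ by at most $Cn^{-3}(n+n|y|^2)=o_p(1)$. So, with probability tending to one, $G(\alpha;\theta)\ge t_n-1$ for all $\alpha\in\mathcal A$ and all $\theta\notin\Theta_n$.

Let $\alpha^*$ attain the minimum in (5.4). At $\theta_0$ we have $G\le B+2N$ and $\operatorname{var}N=B$, so $G(\alpha^*;\theta_0)+\tau r_{\alpha^*}\le o_p(t_n)$. With probability tending to one, $(\hat\alpha,\hat\theta(\hat\alpha))$ is thus a minimizer for the problem with parameter space $\Theta_n$. By Lemma 5.1(a), that problem satisfies (A1) and (A2), and in it $R_*(\alpha)\asymp R(\alpha;\theta_0)$ and $\Delta\asymp\Delta_0$.

(i) By Lemma 5.1(b), $|T-r_\alpha|\le\varepsilon r_\alpha+Km$ on $\Theta_n$. With (2.3) and (E1), this proves (E2) for $\tau=2$. Theorem 3.1(i) gives strong loss efficiency relative to $\Theta_n$. Parameters outside $\Theta_n$ have $L\ge\Psi>t_n$, whereas $L(\alpha^*;\theta_0)=o_p(t_n)$. With probability tending to one, they do not affect the oracle.

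(ii) Apply Theorem 4.2 with $\varepsilon/2$ in place of $\varepsilon$ and $K_*=1+\varepsilon/4$. By Lemma 5.1(b), $m$ can be taken bounded.

(iii) Apply Theorem 3.2(ii) on $\Theta_n$. ∎

**Example 5.1 (Spatially dependent regressors).** Assume (D). Let the $x_j$ be independent centered stationary Gaussian fields, independent of the errors, with spectral densities at least $cf_{\theta_0}$. Let the coefficients in $\alpha^0$ have modulus at least $\beta_{\min}$. Put $J=n^{(d+2\nu_0\delta)/(d+2\nu_0)}$ and assume $\bar r\log(2p)=o(J)$. Then, with probability tending to one,
$$\Delta_0(p)\ge c\,\beta_{\min}^2\,J.$$

To see this, take $\gamma=(1-\delta)/(d+2\nu_0)$ in (5.6), so that $\lambda_{\nu_0}=1$. Let the columns of $O$ be a basis of $\mathcal E$ with $O'\Sigma_0O=I$. Then $\operatorname{cov}(O'x_j)\ge cI$ and $\|\xi\|_{\theta_0}\ge|O'\xi|$ for all $\xi$. Given the regressors in $\alpha$, $B(\alpha;\theta_0)$ is therefore stochastically larger than $c\beta_{\min}^2u_-\chi^2_{J_1-r_\alpha}$. A chi-square tail bound and a union bound over $\mathcal A$ prove the claim. For $d=1$ and $\nu_0=1/2$ we have $J=n^{(1+\delta)/2}$, the rate in Theorem 5.3 of CHI.

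## 6. Summary and discussion

Consistency and loss efficiency of GIC can be derived from analyticity of the covariance family, without assumptions on the behavior of the ML estimate. This settles the Matérn case left open by CHI, in every dimension and with a growing number of regressors.

Condition (A2) also holds for linear mixed models $\Sigma=v^2I+U\Phi U'$. Here $U$ is arbitrary, and $\Phi$ is block diagonal with identical blocks of fixed size. The block ranges over a compact set of positive definite matrices, and $v^2$ over a compact subset of $(0,\infty)$. This includes the Laird–Ware model with a fixed number of subjects discussed by CHI. Since $\Theta$ need not be connected, the likelihood may also be maximized over finitely many covariance families at once.

The results have limits. Condition (A2) is not implied by the conditions of CHI, although it holds in all their examples. Our efficiency theorems require the smallest risk to grow faster than $\log\log n$, which CHI do not require, and (E1)–(E2) are uniform in $\theta$. We do not know whether the $\log\log n$ term can be removed. Theorem 5.2 requires a positive nugget, a correct covariance model and a regular design. Gaussian errors and a compact parameter space are used throughout.
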